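# Spectral multipliers at the critical regularity for operators with generalized Gaussian estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikora, Yan and Yao proved a Hörmander-type multiplier theorem for operators satisfying Davies–Gaffney estimates of order $m$ and a Stein–Tomas condition. It requires strictly more than $n(1/p-1/2)$ derivatives. We prove multiplier theorems with exactly $n(1/p-1/2)$ derivatives and the optimal Besov index. We also prove the weak-type bound for Bochner–Riesz means at the critical index, which those authors suspected might fail for $m>2$. The main tool is an inequality for dyadic cubes that replaces the kernel asymptotics used in the Euclidean endpoint theory.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a metric measure space in which $V(x,r)=\mu(B(x,r))$ is positive and finite, and $V(x,Ar)\le CA^nV(x,r)$ for $A\ge1$. Let $L\ge0$ be self-adjoint on $L^2(X)$, let $m\ge2$, and put
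$$S=L^{1/m},\qquad \alpha(p)=n\Big(\frac1p-\frac12\Big).$$
**Throughout we assume the Davies–Gaffney estimate**
$$\|1_{B(x,t)}e^{-t^mL}1_{B(y,t)}\|_{2\to2}\le C\exp\big(-c(d(x,y)/t)^{m/(m-1)}\big).\tag{DG}$$

The Stein–Tomas condition $(\mathrm{ST}_{p,q})$ of [SYY] says that
$$\|M(tS)1_{B(x,Nt)}\|_{p\to2}\le C\,V(x,Nt)^{\frac12-\frac1p}N^{\alpha(p)}\|M\|_q$$
for all $x\in X$, $t>0$, $N\ge1$ and all bounded Borel $M$ supported in $[0,1]$. We need only the weaker condition $(\mathrm H_{p,q})$, in which $\|M\|_q$ is replaced by
$$\|M\|_{N,q}=\Big(\frac1N\sum_{i\in\mathbb Z}\ \sup_{[i/N,(i+1)/N)}|M|^q\Big)^{1/q}.$$
For $q=\infty$ both norms mean $\sup|M|$. By dilation, $[0,1]$ can be replaced by any fixed interval $[0,b]$.

Condition $(\mathrm H_{p,q})$ implies $(\mathrm H_{p,\infty})$, which is equivalent to the heat semigroup bound $(\mathrm G_{p,2,m})$ by [SYY, Proposition 2.3]. Condition $(\mathrm H_{2,\infty})$ is trivial. Pointwise Gaussian bounds of order $m$ give $(\mathrm H_{p,\infty})$ for all $p\in[1,2]$.

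Let $\Delta_l$, $l\ge0$, be the usual inhomogeneous Littlewood–Paley operators on $\mathbb R$, so that $\|F\|_{B^\alpha_{q,s}}=\|(2^{l\alpha}\|\Delta_lF\|_q)_l\|_{\ell^s}$. Fix $0\le\varphi\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\varphi(2^k\lambda)^3=1$ for $\lambda>0$. For $F:[0,\infty)\to\mathbb C$ continuous on $(0,\infty)$, put
$$[F]_{\alpha,q,s}=|F(0)|+\sup_{t>0}\|\varphi F(t\,\cdot)\|_{B^\alpha_{q,s}}.$$
The substitution $\lambda\mapsto\lambda^m$ gives an equivalent norm, so it makes no difference whether we consider $F(S)$ or $F(L)$. We write $\|\cdot\|_{p,s}$ for the quasi-norm of the Lorentz space $L^{p,s}(X)$.

### Known results

The main theorem of [SYY] (Theorem 5.1 there) assumes $(\mathrm{ST}_{p_0,q_0})$ and
$$\sup_{t>0}\|\varphi F(t\,\cdot)\|_{W^\beta_{q_0}}<\infty\quad\text{for some }\beta>\max\{\alpha(p_0),1/q_0\}.\tag{1.1}$$
It concludes that $F(L)$ is bounded on $L^p$ for $p_0<p<p_0'$. The related general theorems in [DOS], [KU], [COSY1] and [COSY2] also require a strict inequality in the smoothness. At the critical smoothness, the best results I know are the following.

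* Chen, Ouhabaz, Sikora and Yan [COSY1] proved weak type $(p,p)$ for the critical Bochner–Riesz means under finite propagation speed, that is, for $m=2$. In [SYY, Section 6] the authors suspect that endpoint results may not hold for operators of order $m$.
* Chen, Duong, Li and Yan [CDLY] proved the endpoint $L^p$ bound for the particular operator $(1+L)^{-\alpha(p)}e^{i\tau L}$ under generalized Gaussian estimates.
* Lee, Rogers and Seeger [LRS] proved for the Laplacian on $\mathbb R^n$ that $[F]_{\alpha(p),2,s}<\infty$ implies $F(S):L^p\to L^{p,s}$. Here $p\le s\le\infty$ and $1<p<\frac{2(n+1)}{n+3}$. Kim [K] proved the same on compact manifolds, refining work of Seeger [Se]. Both proofs use explicit oscillatory kernels, and both exclude the Stein–Tomas exponent.

### New results

**Theorem A.** Let $1\le p_0<p\le p_1<2$ and $1\le q\le\infty$. Assume $(\mathrm H_{p_0,\infty})$ and $(\mathrm H_{p_1,q})$. Suppose that $\alpha=\alpha(p)>1/q$ and $p\le s<p'$.

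(a) If $p<p_1$, then $\|F(S)f\|_{p,s}\le C[F]_{\alpha,q,s}\|f\|_p$. In particular, $F(S)$ is bounded on $L^p$ if $[F]_{\alpha,q,p}<\infty$.

(b) If $p=p_1$, then $\|F(S)f\|_{p,\infty}\le C[F]_{\alpha,q,s}\|f\|_p$.

If $1<q<p'$, then $W^\alpha_q\subset B^\alpha_{q,\max(q,2)}$. Thus the theorem covers the Sobolev condition with exactly $\alpha(p)$ derivatives.

The next theorem assumes nothing at exponents other than $p$, and it allows $p=1$.

**Theorem B.** Let $1\le p<2$. Assume $(\mathrm H_{p,q})$ and $\alpha=\alpha(p)>1/q$.

(a) If $p\le s<p'$ and $F$ is continuous and supported in $[1/2,2]$, then
$$\sup_{t>0}\|F(tS)f\|_{p,s}\le C\|F\|_{B^\alpha_{q,s}}\|f\|_p.$$

(b) The means $(1-t^mL)_+^{\alpha-1/q}$ are of weak type $(p,p)$, uniformly in $t>0$.

**Corollary C.** Assume only the hypothesis $(\mathrm{ST}_{p_0,q_0})$ of [SYY]. Let $p_0<p<2$ and $\theta=\alpha(p)/\alpha(p_0)$. Suppose that $q=\infty$ or $1/q<\theta\min\{1/q_0,\alpha(p_0)\}$. Then
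$$\|F(S)\|_{p\to p}+\|F(S)\|_{p'\to p'}\le C[F]_{\alpha(p),q,p}.$$

Corollary C contains the theorem of [SYY]. Indeed, (1.1) gives $\beta-1/q_0+1/q>\alpha(p)$ when $1/q$ is close enough to its upper limit, and then $W^\beta_{q_0}\subset B^{\alpha(p)}_{q,p}$.

### Examples, sharpness and scope

Under Gaussian bounds alone, $[F]_{\alpha(p),\infty,p}<\infty$ implies $L^p$ boundedness for every $1<p<2$. The multiplier of [CDLY] satisfies this condition.

For the Laplacian on $\mathbb R^n$, $n\ge2$, the Stein–Tomas theorem gives $(\mathrm H_{p,2})$ for $p\le\frac{2(n+1)}{n+3}$. The same holds on a closed Riemannian manifold. There Sogge's estimate $\|1_{[j,j+1)}(S)\|_{p\to2}\lesssim(1+j)^{\alpha-1/2}$ (see [K]) gives
$$\|M(tS)\|_{p\to2}^2\lesssim(1+1/t)^{2\alpha-1}(N+1/t)\|M\|_{N,2}^2\le(N+1/t)^{2\alpha}\|M\|_{N,2}^2,$$
which is $(\mathrm H_{p,2})$. So Theorems A(b) and B(a) apply at $p=\frac{2(n+1)}{n+3}$, the exponent excluded in [LRS] and [K]. To my knowledge these cases are new even for radial Fourier multipliers.

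The target space in A(a) and B(a) is optimal. In [LRS, Section 1], a radial multiplier supported in an annulus is built from a sequence $c$. It lies in $B^{\alpha(p)}_{2,s}$ exactly when $c\in\ell^s$, and its kernel lies in $L^{p,r}$ exactly when $c\in\ell^r$. Hence $L^{p,s}$ cannot in general be replaced by $L^{p,r}$ with $r<s$. In particular, $s=p$ is the largest Besov index that gives $L^p$ boundedness.

I do not treat $s\ge p'$, which [LRS] and [K] cover in their settings. I also do not treat $\alpha(p)=1/q$, and I do not know whether A(a) holds for $p=p_1$.

## 2. Cubes and Lorentz spaces

By [HK] there are nested countable Borel partitions $\mathcal D_j$ of $X$, $j\in\mathbb Z$, such that each $Q\in\mathcal D_j$ satisfies
$$B(x_Q,c2^j)\subset Q\subset B_Q:=B(x_Q,2^j).$$
(Repeat generations to obtain the ratio 2.) A cube carries its level $j(Q)$ as a label. We write $Q\le R$ if $Q\subset R$ and $j(Q)\le j(R)$, and "maximal" refers to this order.

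Let $\mathbb E_j$ be the conditional expectation with respect to $\mathcal D_j$. Let $\mathcal M$ be the uncentred maximal operator, and $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$. Put
$$\langle f\rangle_{Q,p}=\mu(Q)^{-1/p}\|f1_Q\|_p,\qquad w_Q=1+2^{-j(Q)}d(\cdot,x_Q),\qquad \|h\|_{Q,D}=\mu(Q)^{-1/2}\|w_Q^Dh\|_2.$$
By doubling, $\mu(Q)\gtrsim2^{-n(j(R)-j(Q))}\mu(R)$ for $Q\le R$. Also, for $D>n$,
$$\sum_{Q\in\mathcal D_j}w_Q^{-D}\lesssim1,\qquad\int w_Q^{-D}\,d\mu\lesssim\mu(Q).\tag{2.1}$$
The Cauchy–Schwarz and Hölder inequalities give
$$\Big\|\sum_{Q\in\mathcal D_j}h_Q\Big\|_2^2\lesssim\sum_{Q\in\mathcal D_j}\mu(Q)\|h_Q\|_{Q,n+1}^2,\tag{2.2}$$
$$\|h\|_{Q,D}\le\|h\|_{Q,0}^{\delta}\,\|h\|_{Q,D/(1-\delta)}^{1-\delta}\qquad(0<\delta<1).\tag{2.3}$$

Let $1\le p<2$, $s\ge p$ and $r>p$. With $\lambda$ running over $2^{\mathbb Z}$,
$$\|h\|_{p,s}^p\approx\big\|\lambda^p\mu\{|h|>\lambda\}\big\|_{\ell^{s/p}}\approx\Big\|\lambda^p\int\min(1,|h|/\lambda)^r\,d\mu\Big\|_{\ell^{s/p}}.\tag{2.4}$$
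The second equivalence holds because the integral is comparable to $\sum_{i\ge0}2^{-ir}\mu\{|h|>2^{-i}\lambda\}$. Taking $r=2$ and using the triangle inequality in $\ell^{s/p}$, we get
$$\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_{p,s}^p\lesssim\sum_k\|h_k\|_{p,s}^p.\tag{2.5}$$
Series with geometrically decaying quasi-norms can be summed in $L^{p,s}$, also for $p=1$, by the Aoki–Rolewicz theorem.

The following lemma is of a type familiar from Hardy space theory.

**Lemma 2.1.** Let $1\le p<2$ and $s\ge p$. For any countable family of cubes $R_i$ and functions $h_i$ with $\|h_i\|_{R_i,n+1}\le c_i$,
$$\Big\|\sum_i|h_i|\Big\|_{p,s}\lesssim\Big\|\sum_ic_i1_{R_i}\Big\|_{p,s}.$$

*Proof.* Put $\Phi=\sum c_i1_{R_i}$. Fix $A\in\{2,4,8,\dots\}$ and let $g_i=A^{n+1}|h_i|1_{\{A/2\le w_{R_i}<A\}}$. Then $g_i$ is supported in $AB_{R_i}$, and $\|g_i\|_2\lesssim c_i\mu(R_i)^{1/2}$.

Let $\Omega=\{\Phi>\lambda\}$. If $\mu(R_i\cap\Omega)>\mu(R_i)/2$, then $g_i$ is supported in $\{\mathcal M1_\Omega>cA^{-n}\}$. This set has measure $\lesssim A^n\mu(\Omega)$. For every other $i$ and every $u\ge0$,
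$$\int g_iu\lesssim A^{n/2}c_i\,\mu(R_i)\inf_{R_i}\mathcal M_2u\lesssim A^{n/2}c_i\int_{R_i\setminus\Omega}\mathcal M_2u.$$
Fix $r\in(p,2)$. Since $\mathcal M_2$ is bounded on $L^{r'}$, the sum of these $g_i$ has $L^r$ norm $\lesssim A^{n/2}\|\Phi1_{X\setminus\Omega}\|_r$. Therefore
$$\mu\Big\{\sum_i g_i>\lambda\Big\}\lesssim A^n\int\min(1,\Phi/\lambda)^r.$$
By (2.4), $\|\sum g_i\|_{p,s}\lesssim A^{n/p}\|\Phi\|_{p,s}$. Multiply by $A^{-n-1}$ and sum over $A$. ∎

## 3. Localization without finite propagation speed

In this section $1\le p\le2$ and $(\mathrm H_{p,q})$ holds. Our hypotheses are invariant, with the same constants, under $(d,L)\mapsto(d/t,t^mL)$.

The first lemma uses Davies' exponential weights and an iteration in the style of Grigor'yan [G]. The iteration avoids the interpolation by which the exponent $p$ is lost in [SYY].

**Lemma 3.1.** (i) For $\kappa,t>0$ and every bounded real 1-Lipschitz function $\phi$,
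$$\|e^{\kappa\phi/t}e^{-t^mL}e^{-\kappa\phi/t}\|_{2\to2}\le C_\kappa.$$

(ii) Let $f\in L^2$ vanish outside a ball $B$ of radius $N\ge1$. Put $\Gamma=N^{\alpha(p)}\mu(B)^{1/2-1/p}\|f\|_p$. Then $\|e^{d(\cdot,B)}e^{-L}f\|_2\lesssim\Gamma$.

*Proof.* (i) Partition $X$ into cubes of the level $j$ with $t/2<2^j\le t$. By (DG), the $(Q,Q')$ block of the operator has norm at most $C\exp(\kappa(\varrho+2)-c\varrho^{m/(m-1)})$, where $\varrho=d(x_Q,x_{Q'})/t$. Apply Schur's test and (2.1).

(ii) Part (i) implies $\|1_Ee^{-t^mL}1_{E'}\|_{2\to2}\le C_\kappa e^{-\kappa d(E,E')/t}$. Applying $(\mathrm H_{p,\infty})$ to the dyadic pieces of $e^{-\lambda^m}$ gives
$$\|e^{-t^mL}f\|_2\lesssim t^{-\alpha(p)}\Gamma\qquad(0<t\le1).$$

Fix $r\ge1$ and put $t_i=2^{-i/m}$. Let $r_0=r$ and $r_i=r_{i-1}-c_0rt_i^{1/2}$, where $c_0=c_0(m)$ is chosen so that $r_i\downarrow r/2$. Put
$$E_i=\{d(\cdot,B)\ge r_i\},\qquad y_i=\|1_{E_i}e^{-2^{-i}L}f\|_2.$$
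Insert $1_{E_i}+1_{X\setminus E_i}$ between the two factors of $e^{-2^{1-i}L}=(e^{-2^{-i}L})^2$. The semigroup is contractive, so the choice $\kappa=3/c_0$ gives
$$y_{i-1}\le y_i+C\exp(-3rt_i^{-1/2})\,t_i^{-\alpha(p)}\Gamma.$$
By strong continuity in $L^2$, $y_i\to0$. Summing over $i$ gives $y_0\lesssim e^{-2r}\Gamma$. Summing over integers $r\ge1$, and using $\|e^{-L}f\|_2\lesssim\Gamma$, proves (ii). ∎

Call a smooth function $M$ *$(l,q)$-adapted* if it is supported in $[1/8,8]$ and $\|M^{(i)}\|_q\le C_i2^{li}$ for all $i\ge0$. Each estimate below depends on only finitely many of these constants. We use the elementary inequalities
$$N^{-1/q}\|M\|_\infty\le\|M\|_{N,q}\lesssim\|M\|_q+N^{-1}\|M'\|_q.\tag{3.1}$$

**Lemma 3.2.** Let $M$ be $(l,q)$-adapted, where $l\ge0$. For $k\in\mathbb Z$, $Q\in\mathcal D_{k+l}$, $f\in L^2$ and $D\ge0$,
$$\|M(2^kS)(f1_Q)\|_{Q,D}\lesssim_D2^{l\alpha(p)}\langle f\rangle_{Q,p}.$$

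*Proof.* We may assume $k=0$ and $f=f1_Q$. Let $N=2^l$ and $B=B_Q$, and define $\Gamma$ as in Lemma 3.1. By $(\mathrm H_{p,q})$ and (3.1), $\|M(S)f\|_2\lesssim\Gamma$.

Let $K$ be the constant in Lemma 3.1(i) for $\kappa=1$, and fix an integer $I\ge D+2$. It suffices to prove, for $\rho\ge1$, that
$$\big\|1_{\{d(\cdot,B)\ge(K+1)\rho N\}}M(S)f\big\|_2\lesssim\rho^{1-I}\Gamma.\tag{3.2}$$

Put $A=e^{-L}$ and write $M(S)=G(A)A$, where $G(y)=M((-\log y)^{1/m})/y$. The function $G$ is supported in a fixed compact interval $J\subset(0,1)$, and $\|G^{(i)}\|_q\lesssim N^i$.

Let $\chi\in C_c^\infty(-1,1)$ equal 1 near 0. Define $G^\flat$ by $\widehat{G^\flat}(\xi)=\chi(\xi/(\rho N))\widehat G(\xi)$, and put $G^\sharp=G-G^\flat$. Let $\zeta\in C_c^\infty(0,1)$ equal 1 near $J$. We estimate the three terms in
$$G=\zeta G^\sharp+(1-\zeta)G^\sharp+G^\flat.$$

For $i=0,1$ we have $\|(G^\sharp)^{(i)}\|_q\lesssim(\rho N)^{i-I}\|G^{(I)}\|_q\lesssim N^i\rho^{1-I}$. Changing variables back and using $(\mathrm H_{p,q})$ and (3.1), we get
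$$\|(\zeta G^\sharp)(A)Af\|_2\lesssim\rho^{1-I}\Gamma.$$

The function $(1-\zeta)G^\sharp=-(1-\zeta)G^\flat$ is uniformly $O(\rho^{1-I})$, by the rapid decay of $\check\chi$. Since $\|Af\|_2\lesssim\Gamma$, the second term obeys the same bound.

Finally, let $\phi=\min\{d(\cdot,B),(K+1)\rho N\}$. The power series of the exponential gives $\|e^\phi e^{i\xi A}e^{-\phi}\|_{2\to2}\le e^{K|\xi|}$. By Fourier inversion and Lemma 3.1(ii),
$$\|e^\phi G^\flat(A)Af\|_2\lesssim\rho Ne^{K\rho N}\Gamma.$$
So the third term contributes $O(\rho Ne^{-\rho N}\Gamma)$ to (3.2). ∎

The next lemma replaces a multiplier by a smoother majorant. The idea comes from the $L^2$ arguments of Christ [C] and Tao [T].

**Lemma 3.3.** Let $M$ be $(l,q)$-adapted and supported in $[1/4,4]$. For integers $0\le\sigma\le l$,
$$\|M(2^kS)f\|_2\lesssim2^{(l-\sigma)\alpha(p)+\sigma/q}\Big(\sum_{Q\in\mathcal D_{k+l-\sigma}}\mu(Q)\langle f\rangle_{Q,p}^2\Big)^{1/2}.$$

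*Proof.* Let $N=2^{l-\sigma}$ and $c_i=\sup_{[i/N,(i+1)/N)}|M|$. Fix $\chi_1\in C_c^\infty(1/8,8)$ and $\chi_2\in C_c^\infty(\mathbb R)$ with $\chi_1\ge1_{[1/4,4]}$ and $\chi_2\ge1_{[0,1]}$. Put
$$\widetilde M(\lambda)=\chi_1(\lambda)\sum_ic_i\chi_2(N\lambda-i).$$
Then $|M|\le\widetilde M$, so $\|M(2^kS)f\|_2\le\|\widetilde M(2^kS)f\|_2$.

Since $\|M\|_{N,q}\le2^{\sigma/q}\|M\|_{2^l,q}\lesssim2^{\sigma/q}$, the function $2^{-\sigma/q}\widetilde M$ is $(l-\sigma,q)$-adapted. Apply Lemma 3.2 to each $f1_Q$ and sum using (2.2). ∎

From now on $p<2$, $\alpha=\alpha(p)$ and $\varepsilon=\alpha-1/q>0$. Call a sequence $(M_l)_{l\ge0}$ *normalized* if each $M_l$ is supported in $[1/4,4]$ and $2^{l\alpha}M_l$ is $(l,q)$-adapted, uniformly in $l$. By (3.1),
$$2^{\varepsilon l}M_l\ \text{ is then $(l,\infty)$-adapted.}\tag{3.3}$$
Under $(\mathrm H_{p,q})$, Lemmas 3.2 and 3.3 give
$$\|M_l(2^kS)(f1_R)\|_{R,D}\lesssim_D\langle f\rangle_{R,p}\qquad(R\in\mathcal D_{k+l}),\tag{3.4}$$
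$$\|M_l(2^kS)f\|_2^2\lesssim2^{-2\varepsilon\sigma}\sum_{Q\in\mathcal D_{k+l-\sigma}}\mu(Q)\langle f\rangle_{Q,p}^2\qquad(0\le\sigma\le l).\tag{3.5}$$

Fix $\psi\in C_c^\infty(1/4,4)$ equal to 1 on $[1/2,2]$. If $F\in B^\alpha_{q,s}$ is continuous and supported in $[1/2,2]$, then Bernstein's inequality gives
$$F=\sum_{l\ge0}\psi\Delta_lF=\sum_{l\ge0}a_lM_l,\qquad a_l=2^{l\alpha}\|\Delta_lF\|_q,\tag{3.6}$$
with $(M_l)$ normalized. The series converges uniformly, by (3.3). By $L^2$ convergence and Fatou's lemma, it will suffice to prove uniform bounds for finite sums acting on $L^p\cap L^2$.

## 4. An inequality for dyadic cubes

In Sections 4 and 5 all cubes have levels in a finite range $[j_0,j_1]$. No constant depends on this range.

Let $v\ge0$ with $\|v\|_p=1$. Put $d\nu=v^p\,d\mu$ and $u_R=\langle v\rangle_{R,p}$, so that $\nu(R)=u_R^p\mu(R)$. We say that $R$ has *class $i$* if $2^{i-1}<u_R\le2^i$.

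Let $\Lambda\ge1$. A family $\mathcal R$ of cubes with $u_R>0$ is *$\Lambda$-packed* if, for every cube $P$ and every $i\in\mathbb Z$,
$$\sum\{\nu(R):R\in\mathcal R,\ R\le P,\ R\text{ has class }i\}\le\Lambda\nu(P).\tag{4.1}$$

**Proposition 4.1.** Let $p\le s<p'$. There is $\kappa=\kappa(p,s)<1/p$ such that, for every $\Lambda$-packed family $\mathcal R$ and all $a_j\ge0$,
$$\Big\|\sum_{R\in\mathcal R}a_{j(R)}u_R1_R\Big\|_{p,s}\lesssim\Lambda^\kappa\|a\|_{\ell^s}.$$

The difficulty is that $a_{j(R)}u_R$ can stay constant along a long chain of cubes, with one factor increasing and the other decreasing. Packing does not forbid such chains. Step 2 below shows that they are rare.

*Proof.* Assume $\|a\|_{\ell^s}=1$, write $a_R=a_{j(R)}$, and discard the cubes with $a_R=0$. Since $s<p'$, we can fix $\gamma$ with
$$p-1<\gamma<p/s.$$
For $\tau\in2^{\mathbb Z}$ and $\mathcal G\subset\mathcal R$, put
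$$\mathcal R_\tau=\{R\in\mathcal R:\tau/2<a_Ru_R\le\tau\},\qquad z_\tau(\mathcal G)=\tau^p\sum_{R\in\mathcal G\cap\mathcal R_\tau}\mu(R)\approx\sum_{R\in\mathcal G\cap\mathcal R_\tau}a_R^p\nu(R).$$

**Step 1.** *If $\sum_{R\in\mathcal G\cap\mathcal D_j}\nu(R)\le\beta$ for every $j$, then*
$$\|(z_\tau(\mathcal G))_\tau\|_{\ell^{s/p}}\lesssim\Lambda^{1-p/s}\beta^{p/s}.\tag{4.2}$$
Note that $\beta=1$ is always admissible.

Put $b_\tau=\sum_{R\in\mathcal G\cap\mathcal R_\tau}a_R^s\nu(R)$, so that $\sum_\tau b_\tau\le\beta$. For any $y>0$, the cubes of $\mathcal R_\tau$ with $y/2<a_R\le y$ belong to at most three classes. By (4.1), their $\nu$-measures sum to at most $3\Lambda$. Separating the cases $a_R\le y$ and $a_R>y$ gives
$$z_\tau(\mathcal G)\lesssim\Lambda y^p+y^{p-s}b_\tau.$$
If $b_\tau>0$, take $y^s=b_\tau/\Lambda$. This gives $z_\tau(\mathcal G)\lesssim\Lambda^{1-p/s}b_\tau^{p/s}$, and (4.2) follows.

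**Step 2.** Fix an integer $h\ge1$. Call $R\in\mathcal R_\tau$ *$h$-regular* if

1. $a_{R'}u_{R'}\le2^h\tau$ for all $R'\in\mathcal R$ with $R'\ge R$;
2. $u_R\le2^hu_{R'}$ for all $R'\in\mathcal R_\tau$ with $R'\ge R$.

Let $K_\tau^h(x)$ be the number of $h$-regular cubes of $\mathcal R_\tau$ that contain $x$. *We claim that, for every $T>0$,*
$$\big\|(\tau^p\mu\{K^h_\tau>T\})_\tau\big\|_{\ell^{s/p}}\lesssim T^{-1}\Lambda^{1-p/s}(\Lambda h^2/T)^\gamma.\tag{4.3}$$

We first show that, for every cube $P$,
$$\sum\{\nu(R):R\in\mathcal R,\ R\le P,\ u_R\le2^hu_P\}\lesssim\Lambda h\,\nu(P).\tag{4.4}$$
The maximal cubes of class $i$ below $P$ have total $\nu$-measure at most $\min\{\nu(P),2^{ip}\mu(P)\}$. Apply (4.1) to each of them, and sum over the $i$ with $2^{i-1}<2^hu_P$. This gives (4.4).

For $R\in\mathcal R_\tau$, let $e(R)$ be the highest level of a cube $R'\in\mathcal R_\tau$ with $R'\ge R$. For $j\le e$ put
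$$\Theta(j,e)=\sum\{\nu(R):R\text{ is $h$-regular},\ j(R)=j,\ e(R)\ge e\}.$$
All values of $\tau$ are included in this sum. We next show that
$$\sum_{j\le e}\Theta(j,e)\le C_*\Lambda h^2\qquad\text{for every }e.\tag{4.5}$$

Fix $P\in\mathcal D_e$, and suppose that some $h$-regular $R\in\mathcal R_\tau$ satisfies $R\le P$ and $e(R)\ge e$. Then $\mathcal R_\tau$ contains a cube $R'\ge P$. Together with condition 1, this gives
$$\tau/2<\max\{a_{R'}u_{R'}:R'\in\mathcal R,\ R'\ge P\}\le2^h\tau.$$
The maximum depends only on $P$, so at most $h+1$ values of $\tau$ occur.

For each such $\tau$, consider the maximal cubes among the $h$-regular members of $\mathcal R_\tau$ below $P$. Apply (4.4) to each of them and use condition 2. It follows that the $\nu$-measures of all $h$-regular members of $\mathcal R_\tau$ below $P$ sum to $O(\Lambda h\,\nu(P))$. Summing over $\tau$ and $P$ proves (4.5).

Now put $\beta=2C_*\Lambda h^2/T$. Call an $h$-regular cube $R$ *light* if $\Theta(j(R),e(R))\le\beta$, and *heavy* otherwise. Let $\mathcal G$ be the family of light cubes.

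The light cubes of a given level $j$ have total $\nu$-measure at most $\beta$. To see this, choose one of them, $R$, with $e(R)$ minimal. Then all of them are counted in $\Theta(j,e(R))\le\beta$.

The cubes of $\mathcal R_\tau$ containing a given point have distinct levels and the same value of $e(R)$. By (4.5), at most $T/2$ of them are heavy. So wherever $K^h_\tau>T$, more than $T/2$ light cubes of $\mathcal R_\tau$ overlap. Hence
$$\tau^p\mu\{K^h_\tau>T\}\le2T^{-1}z_\tau(\mathcal G).$$
Now (4.3) follows from (4.2) and the inequality $\min(1,\beta)^{p/s}\le\beta^\gamma$.

**Step 3.** Let $\Phi=\sum_{R\in\mathcal R}a_Ru_R1_R$ and $\lambda\in2^{\mathbb Z}$. For integers $\rho\ge0$ put
$$\tau_\rho=2^{-\rho}\lambda,\qquad h_\rho=2\rho+1,\qquad T_\rho=2^\rho(1+\rho)^{-2}.$$
Let $Z_\lambda$ be the union of the following cubes:

* all cubes of $\mathcal R_\tau$ with $\tau>\lambda$;
* for each $\rho\ge0$, all cubes of $\mathcal R_{\tau_\rho}$ that violate condition 2 with $h=h_\rho$.

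For a fixed $R'$, the cubes $R\le R'$ with $u_R>2^hu_{R'}$ cover a set of measure at most $2^{-hp}\mu(R')$. Therefore
$$\lambda^p\mu(Z_\lambda)\le\sum_{\rho\in\mathbb Z}2^{-|\rho|p}z_{2^{-\rho}\lambda}(\mathcal R).$$
By (4.2), the $\ell^{s/p}$ norm in $\lambda$ of this expression is $O(\Lambda^{1-p/s})$.

If $x\notin Z_\lambda$, then every cube of $\mathcal R_{\tau_\rho}$ containing $x$ is $h_\rho$-regular. If in addition $K^{h_\rho}_{\tau_\rho}(x)\le T_\rho$ for all $\rho$, then $\Phi(x)\le\sum_\rho\tau_\rho T_\rho<2\lambda$. Thus (4.3) gives
$$\big\|\lambda^p\mu\{\Phi>2\lambda\}\big\|_{\ell^{s/p}}\lesssim\Lambda^{1-p/s}\Big(1+\Lambda^\gamma\sum_{\rho\ge0}2^{\rho(p-1-\gamma)}(1+\rho)^6\Big)\lesssim\Lambda^{1-p/s+\gamma}.$$
The proposition follows with $\kappa=(1-p/s+\gamma)/p<1/p$. ∎

## 5. Summing the scales

**Proposition 5.1.** Let $p\le s<p'$, $f\in L^2$ and $0\le v\in L^p$. Let $U_j$, $j_0\le j\le j_1$, be bounded linear operators on $L^2$. Suppose that, whenever $R\in\mathcal D_j$, $0\le\sigma\le j-j_0$, and $E\subset R$ is a union of cubes of level $j-\sigma$, we have
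$$\|U_j(f1_E)\|_{R,D}\lesssim_D\langle v1_E\rangle_{R,p}\quad\text{for all }D,\tag{5.1}$$
$$\|U_j(f1_E)\|_2^2\lesssim2^{-2\varepsilon\sigma}\sum_{Q\in\mathcal D_{j-\sigma},\,Q\subset E}\mu(Q)\langle v\rangle_{Q,p}^2.\tag{5.2}$$
Then $\|\sum_ja_jU_jf\|_{p,s}\lesssim\|a\|_{\ell^s}\|v\|_p$.

*Proof.* Normalize $\|v\|_p=1$ and use the notation of Section 4. By (5.1), cubes with $u_R=0$ contribute nothing.

Let $R$ have class $i$. Its *stopping cubes* are the maximal $Q\le R$ such that $u_Q>2^{i+1}$ or $j(Q)=j_0$. They partition $R$. By maximality and doubling, they satisfy $u_Q\lesssim u_R$. Let $E_{R,\sigma}$ be the union of those of level $j(R)-\sigma$, and put
$$\theta_{R,\sigma}=\nu(E_{R,\sigma})/\nu(R),\qquad h_{R,\sigma}=U_{j(R)}(f1_{E_{R,\sigma}}).$$
By hypothesis, $\|h_{R,\sigma}\|_{R,D}\lesssim\theta_{R,\sigma}^{1/p}u_R$ and $\|h_{R,\sigma}\|_{R,0}\lesssim2^{-\varepsilon\sigma}u_R$. Choose $\delta\in(0,1)$ with $(1-\delta)/p>\kappa$. Then (2.3) gives
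$$\|h_{R,\sigma}\|_{R,n+1}\lesssim2^{-\delta\varepsilon\sigma}\theta_{R,\sigma}^{(1-\delta)/p}u_R.\tag{5.3}$$

We next prove a version of the martingale upcrossing inequality. For fixed $i$, $\sigma$ and $P$,
$$\sum\{\nu(E_{R,\sigma}):R\le P,\ R\text{ has class }i\}\le3\nu(P).\tag{5.4}$$
Each stopping cube occurring in this sum determines $R$, which is its $\sigma$-th ancestor. The stopping cubes of level $j_0$ therefore contribute at most $\nu(P)$.

Let $\mathcal Q$ be the set of the remaining stopping cubes in the sum. They all satisfy $u_Q>2^{i+1}$. Suppose that $Q'<Q$ both lie in $\mathcal Q$, and that $Q'$ comes from $R'$. Then $R'<Q$, since otherwise $Q'$ would not be maximal.

Thus the members of $\mathcal Q$ strictly below $Q$ are covered by disjoint cubes of class $i$ inside $Q$. Their union has $\nu$-measure at most $2^{ip}\mu(Q)\le\nu(Q)/2$. Summing over the successive generations of $\mathcal Q$ gives $\sum_{Q\in\mathcal Q}\nu(Q)\le2\nu(P)$. This proves (5.4).

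For $\Lambda=2,4,8,\dots$, it follows that the family
$$\mathcal R^{\sigma,\Lambda}=\{R:1/\Lambda<\theta_{R,\sigma}\le2/\Lambda\}$$
is $3\Lambda$-packed. By (5.3), Lemma 2.1 and Proposition 4.1,
$$\Big\|\sum_{R\in\mathcal R^{\sigma,\Lambda}}|a_{j(R)}h_{R,\sigma}|\Big\|_{p,s}\lesssim2^{-\delta\varepsilon\sigma}\Lambda^{\kappa-(1-\delta)/p}\|a\|_{\ell^s}.$$
Sum the geometric series in $\sigma$ and $\Lambda$. ∎

**Proof of Theorem B(a).** Rescale so that $t=1$, and decompose $F$ as in (3.6). Apply Proposition 5.1 with $j_0=0$, $U_j=M_j(S)$ and $v=|f|$. Its hypotheses are (3.4) and (3.5). ∎

## 6. Weak-type estimates

**Proposition 6.1.** Assume $(\mathrm H_{p,q})$. Let $(M_{k,l})_{l\ge0}$ be normalized, uniformly in $k\in\mathbb Z$. Let $0\le a_{k,l}\le1$, with only finitely many nonzero. Suppose that one of the following holds:

(i) $\sup_k\|(a_{k,l})_l\|_{\ell^s}\le1$ for some $s\in(2,p')$;

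(ii) for each $k$, the supports of the $M_{k,l}$ have overlap bounded by a fixed constant.

Then
$$\Big\|\Big(\sum_k\Big|\sum_la_{k,l}M_{k,l}(2^kS)f_k\Big|^2\Big)^{1/2}\Big\|_{p,\infty}\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p.$$

*Proof.* Write $U_{k,l}=M_{k,l}(2^kS)$ and $v=(\sum|f_k|^2)^{1/2}$. By homogeneity, it suffices to show that the square function on the left exceeds 1 only on a set of measure $O(\|v\|_p^p)$. We may assume that $\|v\|_p^p<c\mu(X)$ for a small constant $c$, since otherwise this is trivial.

Let $\mathcal Q$ be the family of maximal cubes with $\langle v\rangle_{Q,p}>1$, and let $\Omega$ be their union. Then $\mu(\Omega)\le\|v\|_p^p$, $\langle v\rangle_{Q,p}\lesssim1$ for $Q\in\mathcal Q$, and $v\le1$ almost everywhere outside $\Omega$. Since $p\le2$, Minkowski's inequality gives, for every cube $R$ and set $E$,
$$\sum_k\langle f_k1_E\rangle_{R,p}^2\le\langle v1_E\rangle_{R,p}^2.\tag{6.1}$$

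By (3.3) the operator is bounded on $L^2(\ell^2)$. So Chebyshev's inequality handles $(f_k1_{X\setminus\Omega})_k$. We divide the remaining terms $a_{k,l}U_{k,l}(f_k1_Q)$, $Q\in\mathcal Q$, into three groups.

*Group 1: $j(Q)\le k$.* Put $b_k=\sum_{j(Q)\le k}f_k1_Q$. By (3.5) with $\sigma=l$, followed by Jensen's inequality,
$$\Big\|\sum_la_{k,l}U_{k,l}b_k\Big\|_2^2\lesssim\int(\mathbb E_k|b_k|^p)^{2/p}\le\sum_{Q\in\mathcal Q}\mu(Q)\langle f_k\rangle_{Q,p}^2.$$
By (6.1), the sum over $k$ is $O(\mu(\Omega))$.

*Group 2: $j(Q)=k+l+\sigma$ with $\sigma\ge1$.* We discard $\bigcup_{Q\in\mathcal Q}2B_Q$, which has measure $O(\mu(\Omega))$. Split $Q$ into $O(2^{n\sigma})$ cubes $R$ of level $k+l$. Outside $2B_Q$ we have $w_R\gtrsim2^\sigma w_Q$. Also $\langle f_k\rangle_{R,p}\lesssim2^{n\sigma}\langle f_k\rangle_{Q,p}$. Hence (3.4) with $D=2n+1$ gives
$$\|1_{X\setminus2B_Q}U_{k,l}(f_k1_Q)\|_{Q,n+1}\lesssim2^{-\sigma}\langle f_k\rangle_{Q,p}.$$
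Sum over $l$ and take the $\ell^2$ norm in $k$. By (6.1), the resulting function $h_Q$ satisfies $\|h_Q\|_{Q,n+1}\lesssim1$. Lemma 2.1 gives $\|\sum_Qh_Q\|_p^p\lesssim\mu(\Omega)$.

*Group 3: $j(Q)=k+l-\sigma$ with $0\le\sigma<l$.* For fixed $\sigma$, let $Z_\sigma$ be the $\ell^2$ norm in $k$ of the sum of these terms.

In case (ii), spectral orthogonality in $l$, together with (3.5) and (6.1), gives
$$\|Z_\sigma\|_2\lesssim2^{-\varepsilon\sigma}\mu(\Omega)^{1/2}.$$

In case (i), for each cube $R$ let $E_R$ be the union of the $Q\in\mathcal Q$ with $Q\le R$ and $j(Q)=j(R)-\sigma$. Put $\theta_R=\mu(E_R)/\mu(R)$, and consider only the $R$ with $\theta_R>0$. Then $\sum_R\theta_R\mu(R)=\mu(\Omega)$. Define
$$h_R=\Big(\sum_{k<j(R)-\sigma}|U_{k,j(R)-k}(f_k1_{E_R})|^2\Big)^{1/2}.$$
By (3.4), (3.5) and (6.1), $\|h_R\|_{R,D}\lesssim\theta_R^{1/p}$ and $\|h_R\|_{R,0}\lesssim2^{-\varepsilon\sigma}$. Since $s'>p$, we can apply (2.3) with $\delta=1-p/s'$ and obtain
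$$\|h_R\|_{R,n+1}\lesssim2^{-\delta\varepsilon\sigma}\theta_R^{1/s'}.$$

Put $\gamma=1-2/s$ and $\omega_R=w_R^{-2(n+1)}$, and let
$$\Phi=\sum_R\theta_R\omega_R,\qquad\Psi=\sum_R\theta_R^{-\gamma}\omega_R^{-1}h_R^2.$$
By (2.1) and the identity $2/s'-\gamma=1$, we have $\int\Phi\lesssim\mu(\Omega)$ and $\int\Psi\lesssim2^{-2\delta\varepsilon\sigma}\mu(\Omega)$.

Set $a_{k,l}=0$ for $l<0$. For each $k$, Hölder's inequality and (2.1) give
$$\sum_Ra_{k,j(R)-k}^2\theta_R^\gamma\omega_R\le\Big(\sum_Ra_{k,j(R)-k}^s\omega_R\Big)^{2/s}\Phi^\gamma\lesssim\Phi^\gamma.$$
The Cauchy–Schwarz inequality in $R$ now yields $Z_\sigma^2\lesssim\Phi^\gamma\Psi$. Since $(1+\gamma)s'/2=1$, Hölder's inequality gives
$$\|Z_\sigma\|_{s'}\lesssim2^{-\delta\varepsilon\sigma}\mu(\Omega)^{1/s'}.$$

In both cases we can sum over $\sigma$. Applying Chebyshev's inequality to each group completes the proof. ∎

**Proof of Theorem B(b).** Rescale so that $t=1$. Let $\chi\in C_c^\infty(-1,3/4)$ equal 1 on $[0,1/2]$. For $\lambda\ge0$ write
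$$(1-\lambda^m)_+^\varepsilon=\sum_{l\ge0}M_l(\lambda)+H(\lambda)+e^{-\lambda^m},$$
where
$$M_l(\lambda)=(1-\chi(\lambda))(1-\lambda^m)_+^\varepsilon\,\varphi(2^l(1-\lambda))^3,\qquad H(\lambda)=\chi(\lambda)(1-\lambda^m)_+^\varepsilon-e^{-\lambda^m}.$$

The sequence $(M_l)$ is normalized, because $\varepsilon+1/q=\alpha$. Its supports have bounded overlap. By Proposition 6.1(ii), $\sum_lM_l(S)$ is of weak type $(p,p)$.

Every fixed derivative of $\varphi^3H(2^{-k}\cdot)$ is $O(2^{-|k|})$, and $H(0)=0$. So $H(S)$ is bounded on $L^p$, by Theorem B(a) with $s=p$.

Finally, Lemma 3.1(ii) gives $\|e^{-L}(f1_Q)\|_{Q,n+1}\lesssim\langle f\rangle_{Q,p}$ for $Q\in\mathcal D_0$. By Lemma 2.1, $e^{-L}$ is bounded on $L^p$. ∎

## 7. Proofs of Theorem A and Corollary C

After subtracting a constant and normalizing, we may assume that $F(0)=0$ and $[F]_{\alpha,q,s}\le1$. Put $F_k=\varphi F(2^{-k}\cdot)$ and $f_k=\varphi(2^kS)f$. Then
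$$F(S)f=\sum_k\varphi(2^kS)F_k(2^kS)f_k.$$
Write $F_k=\sum_la_{k,l}M_{k,l}$ as in (3.6), so that $\sup_k\|(a_{k,l})_l\|_{\ell^s}\le1$. As before, we may restrict $k$ and $l$ to finite intervals.

We use the Littlewood–Paley inequality of [SYY, Lemma 2.4(b)]. It states that, under (DG) and $(\mathrm H_{p_0,\infty})$,
$$\Big\|\Big(\sum_k|\varphi(2^kS)f|^2\Big)^{1/2}\Big\|_r\lesssim\|f\|_r\qquad(p_0<r<p_0').\tag{7.1}$$
By duality and real interpolation, the map $(h_k)\mapsto\sum_k\varphi(2^kS)h_k$ is bounded from $L^{p,s}(\ell^2)$ to $L^{p,s}$, and from $L^{p,\infty}(\ell^2)$ to $L^{p,\infty}$. It therefore suffices to estimate
$$Y=\Big(\sum_k\Big|\sum_la_{k,l}M_{k,l}(2^kS)f_k\Big|^2\Big)^{1/2}.$$

**Proof of Theorem A(b).** Increase $s$ if necessary, so that $2<s<p'$. Proposition 6.1(i) and (7.1) give $\|Y\|_{p,\infty}\lesssim\|f\|_p$. ∎

**Proof of Theorem A(a).** We decompose $f$ into atoms and separate short and long ranges, following the scheme of [HNS] and [LRS].

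*Atoms.* Put
$$\mathcal A_k=\Big(\sum_{k'\ge k}\mathbb E_{k'}|f_{k'}|^2\Big)^{1/2},\qquad\mathcal A=\sup_k\mathcal A_k.$$
We have $f_k=\psi(2^kS)f_k$. Apply Lemma 3.2 with exponents $(p_0,\infty)$, $l=0$ and $D$ large. For $x\in P\in\mathcal D_k$ it gives
$$\langle f_k\rangle_{P,2}\lesssim\sum_{Q\in\mathcal D_k}w_Q(x)^{-D}\Big(\frac{\mu(Q)}{\mu(P)}\Big)^{1/2}\langle f_k\rangle_{Q,p_0}\lesssim\mathcal M_{p_0}f_k(x).$$
By the Fefferman–Stein inequality on spaces of homogeneous type [GLY], $\mathcal M$ is bounded on $L^{p/p_0}(\ell^{2/p_0})$. Together with (7.1), this yields $\|\mathcal A\|_p\lesssim\|f\|_p$.

We now use the standard stopping-time decomposition for a conditional square function. For $\lambda\in2^{\mathbb Z}$, consider the maximal cubes $W$ on which $\mathcal A_{j(W)}>\lambda$. They partition $\{\mathcal A>\lambda\}$. Label each of them with its height $\lambda_W=\lambda$. Sums over $W$ will run over all labelled cubes. Put
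$$b_{k,W}=f_k1_W1_{\{\lambda_W<\mathcal A_k\le2\lambda_W\}}.$$
For fixed $k$, these functions have disjoint supports and sum to $f_k$. By maximality, $b_{k,W}=0$ for $k>j(W)$. Since $\mathcal A_k$ is constant on cubes of level $k$,
$$\sum_k\|b_{k,W}\|_2^2\le\int_W\sum_k1_{\{\mathcal A_k\le2\lambda_W\}}\mathbb E_k|f_k|^2\le4\lambda_W^2\mu(W).\tag{7.2}$$
Moreover,
$$\sum_W\lambda_W1_W\le2\mathcal A,\qquad\sum_W\lambda_W^p\mu(W)\lesssim\|\mathcal A\|_p^p.\tag{7.3}$$

For integers $g\ge0$ define
$$f_k^g=\sum_{j(W)=k+g}b_{k,W},\qquad Y_k^g=\sum_{l>g}a_{k,l}M_{k,l}(2^kS)f_k^g,$$
and let
$$h_W=\Big(\sum_{k\le j(W)}\Big|\sum_{l\le j(W)-k}a_{k,l}M_{k,l}(2^kS)b_{k,W}\Big|^2\Big)^{1/2}.$$
Then
$$Y\le\sum_Wh_W+\sum_{g\ge0}\Big(\sum_k|Y_k^g|^2\Big)^{1/2}.\tag{7.4}$$

*Short range.* By (3.3), the function $\sum_{l\le g}a_{k,l}M_{k,l}$ is $(g,\infty)$-adapted, uniformly in $k$ and $g$. Lemma 3.2 with exponents $(2,\infty)$ and (7.2) give $\|h_W\|_{W,n+1}\lesssim\lambda_W$. By Lemma 2.1 and (7.3),
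$$\Big\|\sum_Wh_W\Big\|_p\lesssim\|f\|_p.$$

*Long range.* Put $v_k^g=(\mathbb E_{k+g}|f_k^g|^2)^{1/2}$. By disjointness of supports, (7.2) and $p\le2$,
$$(v_k^g)^p\le\sum_{j(W)=k+g}(2\lambda_W)^p1_W.$$
Hence (7.3) gives, for every $g$,
$$\sum_k\|v_k^g\|_p^p\lesssim\|f\|_p^p.\tag{7.5}$$

Let $\eta=\alpha-\alpha(p_1)=n(1/p-1/p_1)>0$. Suppose that $Q$ has level $k+l'$ with $l'\ge g$, and that $E$ is a union of cubes of level $k+g$. The function $v_k^g1_E$ is constant on cubes of level $k+g$. Each such cube inside $Q$ has measure $\gtrsim2^{-n(l'-g)}\mu(Q)$. Therefore
$$\langle f_k^g1_E\rangle_{Q,p_1}\le\langle v_k^g1_E\rangle_{Q,p_1}\lesssim2^{(l'-g)\eta}\langle v_k^g1_E\rangle_{Q,p}.\tag{7.6}$$

Apply Lemmas 3.2 and 3.3 with exponents $(p_1,q)$ to the multiplier $M_{k,l}$. They give the factors $2^{-l\eta}$ and $2^{-\varepsilon\sigma-(l-\sigma)\eta}$, respectively. Combine them with (7.6), taking $l'=l$ in the first case and $l'=l-\sigma\ge g$ in the second. This verifies (5.1) and (5.2) for the functions $f_k^g$ and $v_k^g$, with
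$$j_0=k+g,\qquad U_j=2^{g\eta}M_{k,j-k}(2^kS).$$
Proposition 5.1 now gives $\|Y_k^g\|_{p,s}\lesssim2^{-g\eta}\|v_k^g\|_p$. By (2.5) and (7.5),
$$\Big\|\Big(\sum_k|Y_k^g|^2\Big)^{1/2}\Big\|_{p,s}\lesssim2^{-g\eta}\|f\|_p.$$
Summing over $g$ in (7.4) proves $\|Y\|_{p,s}\lesssim\|f\|_p$. ∎

**Proof of Corollary C.** For $p_1\in(p,2)$ put $\theta_1=\alpha(p_1)/\alpha(p_0)$. Apply Stein's interpolation theorem to the family $M_z(tS)1_{B(x,Nt)}$, where $M_z=M|M|^{z/\theta_1-1}$ and $M_z=0$ wherever $M=0$. Use the spectral theorem on $\operatorname{Re}z=0$ and $(\mathrm{ST}_{p_0,q_0})$ on $\operatorname{Re}z=1$. This gives $(\mathrm{ST}_{p_1,q_0/\theta_1})$.

If $p_1$ is close enough to $p$, then $q\ge q_0/\theta_1$, so $(\mathrm H_{p_1,q})$ holds. Condition $(\mathrm H_{p_0,\infty})$ also holds, and $1/q<\alpha(p)$. Theorem A(a) with $s=p$ gives the $L^p$ bound. The $L^{p'}$ bound follows by duality. ∎
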